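\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\conv}{conv}

\title{\bf Nonlinear Matroid Optimization\\ in Optimal Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider minimizing an arbitrary function of several linear criteria over the bases of a matroid, with both the function and the matroid given by oracles. If the weight matrix has $k$ distinct columns and $U$ is the set of weight vectors of bases, we solve the problem deterministically in time $2^k|U|$ times a polynomial in the input length. The number of criteria and the size of the weights are unrestricted. The base $2$ and the linear dependence on $|U|$ are both optimal.

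For small weights we replace the product by a sum. In particular, for $d$ criteria with values in $\{0,\dots,p\}$ on $n\ge(p+1)^d$ elements, the complexity of the problem is $(2^{(p+1)^d}+n^d)^{1+o(1)}$, uniformly in $d$ and $p$.
\end{abstract}

\section{Introduction}

This article concerns the following problem of Berstein, Lee, Maruri-Aguilar, Onn, Riccomagno, Weismantel and Wynn \cite{BLM}.

\medskip\noindent{\bf Nonlinear Matroid Optimization.}
The input is a matroid $M$ on $N:=\{1,\dots,n\}$, a matrix $W\in\Z^{d\times n}$ and a function $f:\R^d\to\R$. The \emph{profile} $W(S)$ of a set $S\subseteq N$ is the sum of the columns indexed by $S$. The task is to find a base $B$ for which $f(W(B))$ is minimum.

\medskip
The rows of $W$ are $d$ competing criteria, and $f$ trades them off. Throughout, $M$ is given by an independence oracle and $f$ by a comparison oracle, which tells whether $f(u)\le f(u')$. Let $k$ be the number of distinct columns of $W$, and put
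\[
U:=\{W(B): B\text{ a base of }M\},\qquad
\Delta:=\max\{1,\max|w_{i,j}|\},\qquad
L:=k+d+\log(2n\Delta).
\]

The main theorem of \cite{BLM} solves the problem in polynomial time when $d$ is fixed and the entries of $W$ take a fixed number $p$ of values $a_1,\dots,a_p$, written in binary. As in \cite{PY}, the algorithm guesses how many elements of the base carry each column. It tests each of about $n^{p^d}$ guesses by matroid intersection.

Later work has concentrated on finding a base of a given profile. Doron-Arad, Kulik and Shachnai \cite{DKS} ruled out a pseudo-polynomial algorithm, even for $d=1$. Eisenbrand, Rohwedder and W\k{e}grzycki \cite{ERW} proved a proximity theorem that reduces the number of guesses to $(2d\Delta)^{O(dk)}$. Testing a profile is also an integer program with $k$ variables and $2^k$ inequalities (see Proposition \ref{Rado}), and integer programming has just been solved in singly exponential time \cite{IP}. Testing every candidate profile in this way takes time $2^{O(p^d)}n^{d(p-1)+O(1)}$ in the setting of \cite{BLM}, apart from the length of the $a_i$. This is the best bound that we can derive from the literature.

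Our main theorem has the optimal constant in the exponential, pays only for profiles that actually occur, and assumes nothing about $W$.

\begin{theorem}\label{Main}
There is a deterministic algorithm that solves the nonlinear matroid optimization problem in time $2^k(n+|U|)L^{O(1)}$, with $|U|-1$ comparisons.
\end{theorem}

All constants implied by $O(\cdot)$ are absolute. Both $2^k$ and $|U|$ are needed, for every weight matrix and even with randomization.

\begin{theorem}\label{Lower}
Let $W$ be any weight matrix with $k\ge2$, and consider algorithms that return an optimal base with probability at least $2/3$.
\begin{enumerate}
\item For a suitable $f$, the worst case over $M$ requires at least $\frac{2}{3k^2}\binom{k}{\lfloor k/2\rfloor}-1=\Omega(2^k/k^{5/2})$ independence queries.
\item For every $M$, the worst case over $f$ requires at least $\frac23|U|-1$ comparisons.
\end{enumerate}
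\end{theorem}

In the setting of \cite{BLM} this gives the following, where $\langle\cdot\rangle$ denotes binary length.

\begin{corollary}\label{Values}
For all $d\ge1$ and $p\ge2$, the problem with entries in $\{a_1,\dots,a_p\}$ is solvable in time
\[
2^{p^d}\,n^{d(p-1)}\,\bigl(p^d+\log n+\max\langle a_i\rangle\bigr)^{O(1)}.
\]
For no fixed $d$ and $p$ can the exponent $d(p-1)$ be lowered. For $n\ge p^d$, the worst case requires $2^{p^d}/p^{O(d)}$ steps.
\end{corollary}

The two theorems also show exactly how far polynomial solvability extends. The positive half of the next statement needs only $2^{O(k)}$, and could be derived from \cite{IP} as well.

\begin{corollary}\label{Dichotomy}
On a class of weight matrices, the problem is solvable in time polynomial in $\langle W\rangle$ if and only if $2^k$ and $|\{W(S):S\subseteq N\}|$ are polynomially bounded in $\langle W\rangle$ on that class. For fixed $d$ and entries in $\{0,\dots,p(n)\}$, it is solvable in time polynomial in $n$ if and only if $p(n)=O((\log n)^{1/d})$.
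\end{corollary}

Theorem \ref{Main} multiplies $2^k$ by $|U|$, whereas Theorem \ref{Lower} only forces their sum. Our second algorithm closes this gap in the worst case for small weights.

\begin{theorem}\label{Small}
There is a deterministic algorithm that solves the nonlinear matroid optimization problem in time $(2^k+n^d)\,(2d\Delta)^{O(d^2)}(\log 2n)^{O(1)}$.
\end{theorem}

\begin{corollary}\label{Order}
As $n\to\infty$, the worst-case time complexity of the problem, deterministic or randomized, is
\begin{enumerate}
\item $(2^{(p+1)^d}+n^d)^{1+o(1)}$ for entries in $\{0,\dots,p\}$, uniformly over $d,p\ge1$ with $(p+1)^d\le n$;
\item $(2^{p^d}+n^{d(p-1)})^{1+o(1)}$, up to a factor polynomial in $\max\langle a_i\rangle$, for entries with $p$ arbitrary values, uniformly over $d\ge3$ and $p\ge2$ with $p^d\le n$.
\end{enumerate}
\end{corollary}

We do not know whether time $(2^k+|U|)\langle W\rangle^{O(1)}$ is possible for all weights, and we do not prove an analogue of part 2 for $d\le2$ and growing $p$.

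\medskip\noindent{\bf Prescribed Profiles.}
Our methods also give the optimal exponential for the problem of \cite{ERW}, and for its variant with labels in a finite abelian group $\Gamma$. For that variant, Liu and Xu \cite{LX} obtained time $2^{4|\Gamma|}n^{O(1)}$ for certain groups. Liu, Oki and Xu \cite{LOX} extended their approach to all finite abelian groups, and to an additional linear cost, which we do not treat.

\begin{corollary}\label{Exact}
Put $\kappa:=(2\Delta+1)^d$. A base of given profile can be found, or shown not to exist, in time $2^{\kappa+O(\log^3\kappa)}n^{O(1)}$. For a base of given label sum in $\Gamma$, time $2^{|\Gamma|}(n|\Gamma|)^{O(1)}$ suffices. In neither bound can the base $2$ be lowered.
\end{corollary}

In \S2 we collect the tools and prove the lower bounds. In \S3 we show that the generating function of a polymatroid on $k$ elements can be evaluated with about $2^k$ ring operations, and deduce Theorem \ref{Main}. In \S4 we prove Theorem \ref{Small} by reducing to a number of local problems that does not depend on $n$. Prescribed profiles are treated in \S5.

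\section{Preliminaries, Preparation and Limitations}

\subsection{Preliminaries}

We write $\N$ for the nonnegative integers, $\one_i$ for a unit vector and $\one$ for the all-ones vector. We put $x(S):=\sum_{i\in S}x_i$ and $z^x:=\prod_i z_i^{x_i}$. Logarithms are binary.

Time is measured on a random access machine, and an oracle query is one step. An independence query names its set as the union of at most $k+1$ stored lists. Writing these sets out in full would multiply the cost of the independence queries by at most $O(n)$.

Let $K:=\{1,\dots,k\}$. A \emph{polymatroid} is a nondecreasing submodular function $\rho:2^K\to\N$ with $\rho(\emptyset)=0$. Its \emph{rank} is $m:=\rho(K)$, and its \emph{table} is the list of its $2^k$ values. A vector $x\in\N^K$ is \emph{independent} if $x(S)\le\rho(S)$ for all $S$. It is a \emph{base vector} if moreover $x(K)=m$. Let $X(\rho)$ be the set of base vectors. Nonnegativity of a base vector follows from the other conditions, since $x_i\ge m-\rho(K\setminus\{i\})$. We use the following standard facts; see \cite[Chapters 44 and 45]{Sch}.

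\begin{itemize}
\item[(P1)] Every independent vector lies below a base vector. The vector with entries $\rho(\{1,\dots,i\})-\rho(\{1,\dots,i-1\})$ is a base vector. A point $x\in\conv X(\rho)$ maximizes $\pi\in\R^K$ over $\conv X(\rho)$ if and only if $x(S)=\rho(S)$ for every upper level set $S=\{i:\pi_i\ge\theta\}$.

\item[(P2)] For $b\in\N^K$, the function $\rho^b(S):=\min_{R\subseteq S}\{\rho(R)+b(S\setminus R)\}$ is a polymatroid. Its independent vectors are the independent vectors $x\le b$ of $\rho$. Hence $\{x\in X(\rho):x\le b\}$ equals $X(\rho^b)$ if $\rho^b(K)=m$, and is empty otherwise.

\item[(P3)] If $h:2^K\to\N$ is submodular and $h(\emptyset)=0$, then $\sigma(S):=\min_{R\supseteq S}h(R)$ is a polymatroid. Its base vectors are the $x\in\N^K$ with $x(K)=h(K)$ and $x(R)\le h(R)$ for all $R$.

\item[(P4)] An integer submodular function on $2^K$ can be minimized in polynomial time with $k^{O(1)}$ evaluations.
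\end{itemize}

The tables in (P2) and (P3) take $O(k2^k)$ operations, by recursion on $S\setminus\{i\}$ and $S\cup\{i\}$ respectively. If $\xi\in\conv X(\rho)$ and $b=\lceil\xi\rceil$, then $\rho(R)+b(K\setminus R)\ge\xi(K)=m$ for all $R$. So (P2) gives:
\begin{equation}\label{round}
\text{for every }\xi\in\conv X(\rho)\text{ there is }x\in X(\rho)\text{ with }x\le\lceil\xi\rceil.
\end{equation}

Given a partition of $N$ into \emph{classes} $N_1,\dots,N_k$, possibly empty, put $N_S:=\bigcup_{i\in S}N_i$. The \emph{type} of $I\subseteq N$ is $(|I\cap N_i|)_{i\in K}$. Rado's theorem on independent transversals, applied to $x_i$ copies of each $N_i$, gives the following \cite[Chapter 41]{Sch}.

\begin{proposition}\label{Rado}
The independent vectors of the polymatroid $\rho(S):=\rank(N_S)$ are the types of independent sets of $M$. Its base vectors are the types of bases.
\end{proposition}

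Unless stated otherwise, $V$ is the matrix of the distinct columns $v_1,\dots,v_k$ of $W$, and $N_i$ is the set of elements with column $v_i$. Then $U=VX(\rho)$.

\subsection{Preparation}

A base of known type can be found by one matroid intersection. We need nearly linear time, and so use divide and conquer, in the spirit of \cite{GT,FS}.

\begin{lemma}\label{Type}
Given the type $x$ of some base, a base of type $x$ can be found in time $nL^{O(1)}$.
\end{lemma}

\begin{proof}
If every class has at most one element, then $x$ determines the base. Otherwise split a class $N_i$ with $|N_i|\ge2$ into parts $N'$ and $N''$ whose sizes differ by at most one. Using (P4) and the greedy algorithm, compute
\[
c:=\max\{x(S)-\rank(N_S\setminus N''): i\in S\subseteq K\}
\]
and a maximizer $S^*$. If $c\le0$, then by Proposition \ref{Rado} some base of type $x$ avoids $N''$. We delete $N''$ and recurse.

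Suppose $c>0$. Any base of type $x$ has some number $c'\ge c$ of elements in $N''$. Take its type for the refined partition into $k+1$ classes, and move $c'-c$ units from $N''$ to $N'$. Only sums over sets of classes that include $N'$ but not $N''$ increase, and they become $x(S)-c\le\rank(N_S\setminus N'')$. By Proposition \ref{Rado}, some base $B$ of type $x$ therefore has exactly $c$ elements in $N''$.

Put $F:=N_{S^*}\setminus N''$. Then $|B\cap F|=\rank(F)$, so $B\cap F$ and $B\setminus F$ are bases of $M|F$ and $M/F$. Their types are determined by $x$, $c$ and $S^*$. We recursively find a base $B_1$ of $M|F$ and then a base $B_2$ of $M/F$ of these types, and return $B_1\cup B_2$. Independence of $I$ in a subproblem is tested by querying the union of $I$ with the list of all elements chosen so far.

In each recursive call the $i$-th class is halved and no class grows, so the depth is at most $k\lceil\log n\rceil$. Subproblems of equal depth have disjoint nonempty ground sets. A subproblem on $n'$ elements costs $n'L^{O(1)}$, apart from its recursive calls. The bound follows.
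\end{proof}

As in the algorithm of \cite{BLM} for vectorial matroids, we will obtain $U$ as the support of a polynomial. The next lemma is sparse interpolation \cite{BT}, in the deterministic form developed by Bringmann, Fischer and Nakos \cite{BFN}.

\begin{lemma}\label{Filter}
Let $Z\subseteq\{-D,\dots,D\}^d$ and an integer $\beta\ge1$ be given, and put $\ell:=\beta+d+\log(D+2)$. Let $g(y)=\sum_{u\in Z}g_uy^u$ have unknown integer coefficients with $|g_u|<2^\beta$. Then $\{u:g_u\ne0\}$ can be found in time $|Z|\ell^{O(1)}$ from $\beta|Z|$ evaluations of $g$. These are at points with nonzero coordinates in finite fields whose operations take time $\ell^{O(1)}$.
\end{lemma}

\begin{proof}
The map $e(u):=\sum_iu_i(2D+1)^{i-1}$ sends $Z$ injectively into a set of $Q:=(2D+1)^d$ consecutive integers. Take the first $\beta$ primes $q$ with $2^q>Q$; they are at most $\ell^{O(1)}$. For each of them, work in the Artin--Schreier field $\F_q[\theta]/(\theta^q-\theta-1)$.

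Since $\theta^{q^j}=\theta+j$, the products $\prod_{j\in J}(\theta+j)$ for $J\subsetneq\F_q$ are powers of $\theta$. They are distinct, being distinct polynomials of degree less than $q$. So $\theta$ has order at least $2^q-1\ge Q$, and the elements $\theta^{e(u)}$, $u\in Z$, are distinct.

For $s=0,\dots,|Z|-1$, evaluation at $y_i=\theta^{s(2D+1)^{i-1}}$ gives $\sum_ug_u(\theta^{e(u)})^s$. These values form a nonsingular transposed Vandermonde system, which can be solved with $|Z|\ell^{O(1)}$ field operations \cite{KL}. This yields every $g_u$ modulo $q$. The product of the primes is at least $2^\beta$, so $g_u=0$ exactly when all its residues vanish.
\end{proof}

\subsection{Limitations}

We hide a base in a paving matroid, as in \cite{DKS}. A coloring argument like that of Graham and Sloane \cite{GS} then makes the construction work for every $W$. Call two sets of equal size \emph{adjacent} if they differ by a single exchange.

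\begin{lemma}\label{Hidden}
Let $R\subseteq N$ and $1\le m<|R|$, and let $\cH$ be a family of pairwise nonadjacent $m$-subsets of $R$. For $H\in\cH$, the $m$-subsets of $R$ outside $\cH\setminus\{H\}$ are the bases of a matroid $M_H$ on $N$. Finding $H$ from the oracle of $M_H$ with probability at least $2/3$ requires $\frac23|\cH|-1$ queries in the worst case.
\end{lemma}

\begin{proof}
Let $B,B'$ be two of the proposed bases and let $j\in B\setminus B'$. If $|B'\setminus B|=1$, the exchange of $j$ gives $B'$. Otherwise there are two candidate exchanges. They give adjacent sets, so one of them is outside $\cH$. Hence $M_H$ is a matroid. Likewise, every $(m-1)$-subset of $R$ has two adjacent extensions and is independent. So the oracle of $M_H$ differs only at the query $H$ from a reference oracle that does not depend on $H$.

Suppose an algorithm makes at most $q$ queries on each $M_H$. Fix its random bits and run it with the reference oracle, stopping it if it attempts more than $q$ queries. For every unqueried $H$, this is also its run on $M_H$, and the output is correct for at most one such $H$. So it succeeds for at most $q+1$ members of $\cH$. Averaging over the random bits gives $q+1\ge\frac23|\cH|$.
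\end{proof}

\begin{proof}[Proof of Theorem \ref{Lower}]
For part 1, let $R$ contain one element of each class, and put $m:=\lfloor k/2\rfloor$. Join two profiles of $m$-subsets of $R$ if they differ by $v_i-v_j$ for some $i\ne j$. This graph has no loops and has degrees less than $k^2$, so it has a proper coloring with $k^2$ colors. For some color class $C$, the family $\cH$ of $m$-subsets with profile in $C$ has at least $\binom km/k^2$ members. They are pairwise nonadjacent. Let $f$ be $0$ on $C$ and $1$ elsewhere. Then $H$ is the only optimal base of $M_H$, and Lemma \ref{Hidden} applies.

For part 2, let $f_u$ be $0$ at $u\in U$ and $1$ elsewhere. The comparison $f_u(u')\le f_u(u'')$ can fail only if $u''=u$. The argument of Lemma \ref{Hidden} now applies, with a constant function as the reference.
\end{proof}

\begin{proposition}\label{Many}
For $p\ge2$ and $r:=d(p-1)$, there is an instance with $|U|\ge(n/(2r))^r$ whose entries lie among the $p$ values $0,1,n+1,\dots,(n+1)^{p-2}$. For $p=2$ these values are $0$ and $1$.
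\end{proposition}

\begin{proof}
Put $s:=\lfloor n/(2r)\rfloor$. Take $s$ copies of each column $(n+1)^h\one_i$ with $1\le i\le d$ and $0\le h\le p-2$, and fill up with zero columns. In the uniform matroid of rank $rs$, a base may use any number from $0$ to $s$ of each nonzero column. These $(s+1)^r$ choices have distinct profiles.
\end{proof}

\section{Arbitrary Weights}

Let $\rho$ be any polymatroid on $K$, of rank $m$. Our first aim is to evaluate
\[
G_\rho(z):=\sum_{x\in X(\rho)}z^x.
\]
Such functions have been computed by summing over the vertex cones of the polytope \cite{DHK}, and the polytope has signed decompositions indexed by chains of subsets \cite{DF}. These sums can have $k!$ terms or more. We use a related inclusion--exclusion with one term for each subset.

For $R\subseteq S\subseteq K$ and $x\in\N^S$, let $\chi_R(x)$ be $1$ if $x(Q)\le\rho(Q)$ for all $Q\subseteq R$, and $0$ otherwise.

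\begin{lemma}\label{Cancel}
If $S\ne\emptyset$ and $x\in\N^S$ satisfies $x(S)\le\rho(S)$, then $\sum_{R\subseteq S}(-1)^{|S\setminus R|}\chi_R(x)=0$.
\end{lemma}

\begin{proof}
The function $h(Q):=\rho(Q)-x(Q)$ is submodular on the subsets of $S$. Since $h(S)\ge0=h(\emptyset)$, it has a minimizer $T\ne S$. For every $Q\subseteq S$,
\[
h(Q\cap T)\le h(Q)+h(T)-h(Q\cup T)\le h(Q).
\]
So $R$ contains a set with $h<0$ if and only if $R\cap T$ does. That is, $\chi_R(x)=\chi_{R\cap T}(x)$. Fix $i\in S\setminus T$. For $i\notin R$, the terms of $R$ and $R\cup\{i\}$ cancel.
\end{proof}

Let $z_1,\dots,z_k$ be units of a commutative ring $A$. For $S\subseteq K$, define polynomials in $A[t]$ by
\[
P_S:=\sum_{x\in\N^S}\chi_S(x)z^xt^{x(S)},\qquad
D_S:=\prod_{i\in S}(1-z_it),\qquad
H_S:=\sum_{R\subseteq S}(-1)^{|S\setminus R|}P_RD_R.
\]
Thus $H_\emptyset=1$. The next lemma shows that $H_S$ has so few terms that a congruence determines it.

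\begin{lemma}\label{Gap}
For $S\ne\emptyset$ we have $H_S=t^{\rho(S)+1}C_S$, where $C_S$ is the unique polynomial of degree less than $|S|$ with
\begin{equation}\label{rec}
t^{\rho(S)+1}C_S\ \equiv\ -\sum_{R\subsetneq S}H_R\pmod{D_S}.
\end{equation}
The coefficient of $t^{k-1}$ in $C_K$ is $(-1)^kz_1\cdots z_k\,G_\rho(z)$.
\end{lemma}

\begin{proof}
Expanding geometric series in $A[[t]]$ gives
\[
\frac{H_S}{D_S}=\sum_{R\subseteq S}(-1)^{|S\setminus R|}\frac{P_R}{D_{S\setminus R}}
=\sum_{x\in\N^S}z^xt^{x(S)}\sum_{R\subseteq S}(-1)^{|S\setminus R|}\chi_R(x).
\]
By Lemma \ref{Cancel} this series is divisible by $t^{\rho(S)+1}$, and hence so is $H_S$. On the other hand, $\deg(P_RD_R)\le\rho(R)+|R|\le\rho(S)+|S|$ for $R\subseteq S$. So the quotient $C_S$ has degree less than $|S|$.

M\"obius inversion gives $\sum_{R\subseteq S}H_R=P_SD_S$, which implies \eqref{rec}. The polynomial $D_S$ has constant term $1$, so $t$ is invertible modulo $D_S$. It also has degree $|S|$ and an invertible leading coefficient. Hence the solution of \eqref{rec} is unique.

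Finally, only $R=K$ contributes to the coefficient of $t^{m+k}$ in $H_K$, and the coefficient of $t^m$ in $P_K$ is $G_\rho(z)$.
\end{proof}

\begin{lemma}\label{Evaluate}
Given the table of $\rho$, the $z_i$ and their inverses, $G_\rho(z)$ can be computed with $O(2^kk^2\log(m+2))$ ring operations in $A$.
\end{lemma}

\begin{proof}
We store each $H_S$ as an element of $A[t]/(D_K)$, where the inverse of $t$ is the polynomial $(1-D_K)/t$. This suffices for \eqref{rec}, because $D_S$ divides $D_K$.

The sums in \eqref{rec} are formed by Yates's method. Let $E_{S,i}$ be the sum of $H_R$ over all $R\subsetneq S$ with $S\setminus R\subseteq\{1,\dots,i\}$. Then $E_{S,0}=0$, and
\[
E_{S,i}=\begin{cases}
E_{S,i-1},& i\notin S,\\
E_{S,i-1}+E_{S\setminus\{i\},i-1}+H_{S\setminus\{i\}},& i\in S.
\end{cases}
\]
Treat the nonempty sets $S$ in order of size. For each, compute $E_{S,1},\dots,E_{S,k}$, obtain $C_S$ as the remainder of $-t^{-\rho(S)-1}E_{S,k}$ modulo $D_S$, and store $t^{\rho(S)+1}C_S$ modulo $D_K$. With repeated squaring this takes $O(k^2\log(m+2))$ operations in $A$. At the end, read $G_\rho(z)$ from $C_K$.
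\end{proof}

To apply Lemma \ref{Filter} we need a set of candidates not much larger than $U$. We obtain it by relaxing upper bounds on $x$ in geometrically growing steps, using the following exchange property.

\begin{lemma}\label{Exchange}
Let $x,x'\in X(\rho)$, and let $\alpha$ be an integer with $1\le\alpha\le\lceil(x_i-x'_i)/k\rceil$. Then $x-\alpha\one_i+\alpha\one_j\in X(\rho)$ for some $j\ne i$.
\end{lemma}

\begin{proof}
Put $\delta:=x_i-x'_i\ge\alpha$. Let $b_i:=x'_i$, and let $b_h:=m$ for $h\ne i$. Since $x'\le b$, the polymatroid $\rho^b$ has rank $m$. By (P1) and (P2) there is $y\in X(\rho)$ with $x-\delta\one_i\le y\le b$. The numbers $y_h-x_h$, $h\ne i$, are nonnegative and sum to $\delta$. So $y_j-x_j\ge\alpha$ for some $j\ne i$.

The vector $x'':=x-\alpha\one_i+\alpha\one_j$ satisfies $x''(S)\le y(S)$ if $j\in S$ and $i\notin S$, and $x''(S)\le x(S)$ otherwise. Hence it is a base vector.
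\end{proof}

\begin{lemma}\label{List}
Given the table of $\rho$ and $V\in\{-\Delta,\dots,\Delta\}^{d\times k}$, the set $VX(\rho)$ can be listed in time
\[
2^k\,|VX(\rho)|\,\ell^{O(1)},\qquad \ell:=k+d+\log((m+2)\Delta).
\]
Within the same bound, for a given $u\in VX(\rho)$, one can find $x\in X(\rho)$ with $Vx=u$.
\end{lemma}

\begin{proof}
For $b\in\N^K$, put $X_b:=\{x\in X(\rho):x\le b\}$ and $U_b:=VX_b\subseteq VX(\rho)$. There are three steps.

\begin{enumerate}
\item \emph{Given $Z\supseteq U_b$, we can compute $U_b$ in time $2^k(|Z|+1)\ell^{O(1)}$.}
Tabulate $\rho^b$. If $\rho^b(K)<m$, then $U_b$ is empty. Otherwise consider
\[
g(y):=G_{\rho^b}(y^{v_1},\dots,y^{v_k})=\sum_u|\{x\in X_b:Vx=u\}|\,y^u.
\]
Its support is $U_b$, and its coefficients are at most $(m+1)^k$. Discard the points of $Z$ outside $[-m\Delta,m\Delta]^d$ and apply Lemma \ref{Filter}, evaluating $g$ by Lemma \ref{Evaluate}.

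\item \emph{Listing.}
Take a base vector $x^0$ from (P1) and start with $b:=x^0$, so that $U_b=\{Vx^0\}$. While some $b_i<m$, put
\[
\alpha:=\lceil(b_i-x^0_i+1)/k\rceil,\qquad b':=b+\alpha\one_i,\qquad
Z:=\{u+\alpha(v_i-v_j):u\in U_b,\ j\in K\}.
\]
We claim that $U_{b'}\subseteq Z$. Let $x\in X_{b'}$. If $x\in X_b$, take $j=i$. Otherwise $x_i\ge b_i+1$. Lemma \ref{Exchange}, applied to $\rho^{b'}$, $x$ and $x^0$, gives a vector $x-\alpha\one_i+\alpha\one_j\in X_{b'}$. Its $i$-th entry is at most $b_i$, so it lies in $X_b$. This proves the claim.

Compute $U_{b'}$ by step 1, where $|Z|\le k|VX(\rho)|$, and replace $b$ by $b'$. Each round multiplies $b_i-x_i^0+1$ by at least $1+1/k$. So after $O(k^2\log(m+2))$ rounds we have $b\ge m\one$ and $U_b=VX(\rho)$.

\item \emph{Finding a preimage.}
Start with $b:=m\one$. For $i=1,\dots,k$, lower $b_i$ to the least value for which $u\in U_b$. This is done by binary search, using step 1 with $Z=VX(\rho)$. At the end some $x\in X_b$ has $Vx=u$. If $x_i<b_i$ for some $i$, then $b_i$ could have been lowered further. So $x=b$.\qedhere
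\end{enumerate}
\end{proof}

The main theorem now follows.

\medskip\noindent{\bf Theorem \ref{Main}.}
\emph{There is a deterministic algorithm that solves the nonlinear matroid optimization problem in time $2^k(n+|U|)L^{O(1)}$, with $|U|-1$ comparisons.}

\begin{proof}
Sort the columns of $W$ to find $V$ and the classes. Tabulate $\rho(S)=\rank(N_S)$ by $2^k$ runs of the greedy algorithm. List $U=VX(\rho)$ by Lemma \ref{List}, and find a minimizer $u$ of $f$ on $U$ with $|U|-1$ comparisons. Find $x\in X(\rho)$ with $Vx=u$ by Lemma \ref{List}, and a base of type $x$ by Lemma \ref{Type}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Values}]
We may assume that the $a_h$ are distinct. For $1\le i\le d$ and $1\le h<p$, let $\widehat w_{i,h}\in\{0,1\}^n$ indicate the positions where row $w_i$ of $W$ equals $a_h$. With $m=\rank(M)$, every base $B$ satisfies
\begin{equation}\label{lift}
w_i(B)=ma_p+\sum_{h<p}(a_h-a_p)\,\widehat w_{i,h}(B).
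\end{equation}
Thus $|U|\le(m+1)^{d(p-1)}$. Since $|U|=1$ when $m=n$, we get $|U|\le n^{d(p-1)}$. Also $k\le p^d$, so Theorem \ref{Main} gives the upper bound. The lower bounds follow from Theorem \ref{Lower}, applied to the instance of Proposition \ref{Many} and to a matrix containing all $p^d$ columns.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Dichotomy}]
Put $\Sigma:=|\{W(S):S\subseteq N\}|$. We always have $|U|\le\Sigma$, and some uniform matroid has $|U|\ge\Sigma/(n+1)$. So the first statement follows from Theorems \ref{Main} and \ref{Lower}. For the second, $|U|\le(np+1)^d$, and the largest possible $k$ is $\min\{n,(p+1)^d\}$.
\end{proof}

\section{Small Weights}

From now on $\rho(S)=\rank(N_S)$ and $X:=X(\rho)$. We show that every profile is attained close to one of a few low-dimensional faces of $\conv X$. Along these faces, $X$ has few different neighborhoods up to translation, and the exponential work is done once for each of them.

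Put $\gamma:=(2d\Delta)^{13d}+1$ and $\tau:=k\gamma$. We write $E$ for any factor of the form $(2d\Delta)^{O(d^2)}(\log2n)^{O(1)}$. Since $k\le(2\Delta+1)^d$, each of $L$, $k^d$ and $\tau^d$ is bounded by such a factor. For $x\in X$, define the \emph{neighborhood} and the \emph{truncated slack} of $x$ by
\[
Y(x):=\{y\in\Z^K:x+y\in X,\ y\ge-\gamma\one\},\qquad
s_x(S):=\min\{\tau,\rho(S)-x(S)\}.
\]

Let $Q_u$ be the set of points $\eta$ in the base polytope of $M$ with $W\eta=u$. The \emph{type} of $\eta$ is $(\eta(N_i))_{i\in K}$; this map sends the base polytope onto $\conv X$. We use the following proximity theorem.

\begin{theorem}[Eisenbrand, Rohwedder and W\k{e}grzycki {\cite[Theorem 2]{ERW}}]\label{Proximity}
If $u\in U$ and $\eta$ is a vertex of $Q_u$, then some base of profile $u$ has its incidence vector within $l_1$-distance $(2d\Delta)^{13d}$ of $\eta$.
\end{theorem}

\begin{lemma}\label{Near}
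Let $\xi$ be the type of a vertex of $Q_u$, and let $x\in X$ satisfy $x\le\lceil\xi\rceil$. Then $u\in U$ if and only if $u\in Vx+VY(x)$.
\end{lemma}

\begin{proof}
If $u\in U$, the base given by Theorem \ref{Proximity} has a type $x'\ge\xi-(\gamma-1)\one\ge x-\gamma\one$. So $x'-x\in Y(x)$. The converse holds because $x+Y(x)\subseteq X$.
\end{proof}

We cannot afford $n$ queries for each subset of $K$. Truncation lets us avoid them.

\begin{lemma}\label{Slack}
Given $x\in X$, the table of $s_x$ can be computed in time $(2^k+n)E$.
\end{lemma}

\begin{proof}
Find a base $B$ of type $x$ by Lemma \ref{Type}, and put $B_R:=B\cap N_R$ for $R\subseteq K$. For each $i$, the function
\[
\delta_i(R):=\rank(N_i\cup B_R)-|B_R|
\]
is nonnegative, nonincreasing and submodular, with $\delta_i(K)=0$. In particular, $\delta_i(R\cap R')\le\delta_i(R)+\delta_i(R')$. Put $R_i:=\{j:\delta_i(K\setminus\{j\})\ge\tau\}$. Then
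\[
\delta_i(R_i)\le\sum_{j\notin R_i}\delta_i(K\setminus\{j\})\le k\tau.
\]
So there is $I_i\subseteq N_i$ with $|I_i|\le k\tau$ such that $B_{R_i}\cup I_i$ spans $N_i$. All the $R_i$ and $I_i$ are found by $O(k^2)$ runs of the greedy algorithm.

Now let $S\subseteq K$. If there are $i\in S$ and $j\in R_i\setminus S$, then
\[
\rho(S)-x(S)\ge\delta_i(S)\ge\delta_i(K\setminus\{j\})\ge\tau,
\]
and $s_x(S)=\tau$. Otherwise $R_i\subseteq S$ for all $i\in S$, so $B_S\cup\bigcup_{i\in S}I_i$ is a spanning subset of $N_S$. Extending $B_S$ greedily within this subset determines $\rho(S)-x(S)$ with at most $k^2\tau$ queries.
\end{proof}

\begin{lemma}\label{Local}
The set $Y(x)$ depends only on $s_x$, and $|VY(x)|\le E$. Given $x\in X$, in time $(2^k+n)E$ one can list $VY(x)$ and find a preimage in $Y(x)$ of any given member.
\end{lemma}

\begin{proof}
Apply (P3) to $h(R):=\rho(R)-x(R)+\gamma|R|$. It gives a polymatroid $\sigma$ of rank $h(K)=\tau$ with $X(\sigma)=Y(x)+\gamma\one$. Moreover,
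\[
\sigma(S)=\min_{R\supseteq S}\{s_x(R)+\gamma|R|\},
\]
because a term changed by truncation is still at least $\tau$, the value of the term $R=K$. So $s_x$ determines $Y(x)$. We have $|VX(\sigma)|\le(2\tau\Delta+1)^d\le E$. Now use Lemma \ref{Slack} to tabulate $\sigma$, and apply Lemma \ref{List} to it.
\end{proof}

The faces come from a hyperplane arrangement in $\R^d$, as in convex matroid optimization \cite{Onn}. Put $c_i:=\gamma^i$, and for $\lambda\in\R^d$ put $\pi(\lambda):=c+V^T\lambda$. Let $X_\lambda$ be the set of maximizers of $\pi(\lambda)$ over $X$. For each solvable system of at most $d$ equations of the form $\pi_i(\lambda)=\pi_j(\lambda)$, including the empty system, compute one solution. Let $\Lambda$ be the set of these solutions. Then $|\Lambda|\le k^{2d}$, and $\Lambda$ is found in time $E$.

\begin{lemma}\label{Cover}
The set $U$ is the union of the sets $Vx+VY(x)$ over all $\lambda\in\Lambda$ and $x\in X_\lambda$.
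\end{lemma}

\begin{proof}
Each of these sets lies in $U$. Conversely, let $u\in U$. Choose a vertex of $Q_u$ whose type $\xi$ maximizes $c\cdot\xi$. Then $\xi$ maximizes $c$ over $\{\xi'\in\conv X:V\xi'=u\}$. By linear programming duality, $\xi$ maximizes $\pi(\lambda_0)$ over $\conv X$ for some $\lambda_0$.

Consider the polyhedron of all $\lambda$ such that $\pi_i(\lambda)\ge\pi_j(\lambda)$ whenever $\pi_i(\lambda_0)\ge\pi_j(\lambda_0)$. A minimal nonempty face of it is the solution set of at most $d$ of the corresponding equations, and so contains some $\lambda\in\Lambda$. Every upper level set of $\pi(\lambda)$ is an upper level set of $\pi(\lambda_0)$. By (P1), $\xi\in\conv X_\lambda$.

The maximum-weight bases of a matroid form a matroid. So by Proposition \ref{Rado}, $X_\lambda$ is the set of base vectors of a polymatroid. By \eqref{round}, some $x\in X_\lambda$ satisfies $x\le\lceil\xi\rceil$, and Lemma \ref{Near} applies.
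\end{proof}

\begin{lemma}\label{Keys}
For $\lambda\in\Lambda$ we have $|X_\lambda|\le(n+1)^d$. In time $n^dE$ one can list $X_\lambda$ and partition it into at most $E$ parts, on each of which $s_x$ is the same function.
\end{lemma}

\begin{proof}
We first show that $\pi(\lambda)$ has at least $k-d$ distinct entries. Otherwise there is a forest on $K$ with $d+1$ edges $ij$, each satisfying $\pi_i(\lambda)=\pi_j(\lambda)$. By Cramer's rule, the $d+1$ vectors $v_i-v_j$ have a nontrivial integer dependence with coefficients at most $(2d\Delta)^d$ in absolute value. The same combination of the vectors $\one_i-\one_j$ is a nonzero integer vector $y$ with
\[
Vy=0,\qquad \pi(\lambda)\cdot y=0,\qquad \|y\|_\infty\le(d+1)(2d\Delta)^d\le\gamma-1.
\]
Thus $\sum_iy_i\gamma^i=0$. This is impossible, since the last nonzero term exceeds all the others together in absolute value.

By (P1), the sum of the entries of $x$ over each level set of $\pi(\lambda)$ is constant on $X_\lambda$. So $x\in X_\lambda$ is determined by at most $d$ fixed coordinates, namely all but one from each level set. This bounds $|X_\lambda|$. Let $J$ be the union of the level sets with at least two elements. Then $|J|\le2d$, and the coordinates outside $J$ are constant on $X_\lambda$.

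The polymatroid of $X_\lambda$ is $\mu(S):=\max\{x(S):x\in X_\lambda\}$. One value $\mu(S)$ takes one run of the greedy algorithm, with ties broken in favor of $N_S$. Since the coordinates outside $J$ are constant,
\[
\mu(S)=\mu(S\cap J)+\sum_{i\in S\setminus J}\mu(\{i\}).
\]
Compute $\mu$ on the singletons and on the subsets of $J$. This gives the constant sums over all level sets. Try the at most $(n+1)^d$ values of the free coordinates, and keep the vectors with $x(T)\le\mu(T)$ for all $T\subseteq J$. This lists $X_\lambda$.

Sort $X_\lambda$ by the \emph{key} $\bigl(\min\{\tau,\mu(T)-x(T)\}\bigr)_{T\subseteq J}$. For $x\in X_\lambda$ we have
\[
\rho(S)-x(S)=\bigl[\rho(S)-\mu(S)\bigr]+\bigl[\mu(S\cap J)-x(S\cap J)\bigr].
\]
Both brackets are nonnegative, and the first does not depend on $x$. So the key determines $s_x$.

It remains to count the keys. A key records which of the equations $x(T)=\mu(T)-e$ hold, for $T\subseteq J$ and integers $0\le e<\tau$. These are at most $4^d\tau$ linear equations on $\R^J$. Those that hold at a given point are exactly the consequences of some at most $2d$ of them. So there are at most $(4^d\tau+1)^{2d}\le E$ keys.
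\end{proof}

We can now assemble the second algorithm.

\medskip\noindent{\bf Theorem \ref{Small}.}
\emph{There is a deterministic algorithm that solves the nonlinear matroid optimization problem in time $(2^k+n^d)\,(2d\Delta)^{O(d^2)}(\log 2n)^{O(1)}$.}

\begin{proof}
Compute $\Lambda$, and list and partition each $X_\lambda$ by Lemma \ref{Keys}. There are at most $E$ parts in all. By Lemma \ref{Local}, $Y(x)$ is constant on each part, and computing $VY(x)$ once per part takes total time $(2^k+n)E$.

By Lemma \ref{Cover}, forming all the translates $Vx+VY(x)$ lists $U$, with repetitions, in time $n^dE$. Find a minimizer $u$ of $f$ in this list, together with an $x$ that produced it. Find $y\in Y(x)$ with $Vy=u-Vx$ by Lemma \ref{Local}, and a base of type $x+y$ by Lemma \ref{Type}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Order}]
In part 1, put $\kappa:=(p+1)^d$, $r:=d$ and $\Delta':=p$. In part 2, put $\kappa:=p^d$, $r:=d(p-1)$ and $\Delta':=1$; replace $W$ by the matrix with rows $\widehat w_{i,h}$, and compose $f$ with the affine map \eqref{lift}. In both cases we have $r$ rows, at most $\kappa$ distinct columns, and entries bounded by $\Delta'$.

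Put $T:=2^\kappa+n^r$. In both cases $r\le\kappa^{1/3}\log\kappa$ and $r\Delta'\le\kappa$; for part 2 the first inequality uses $d\ge3$. Hence
\[
r^2\log(2r\Delta')=O(\kappa^{3/4})=O((\log T)^{3/4}).
\]
Since also $n\le T$, Theorem \ref{Small} gives the upper bound $T^{1+o(1)}$.

By Theorem \ref{Lower} and Proposition \ref{Many}, the worst case requires $\Omega(2^\kappa/\kappa^{5/2})$ steps and also $\frac23(n/(2r))^r-1$ steps. In part 1 the proposition is used with the two values $0$ and $1$. By the same estimate, the larger of these bounds is $T^{1-o(1)}$.
\end{proof}

\section{Prescribed Profiles}

We finish with the two problems in Corollary \ref{Exact}. The group $\Gamma$ is given by its addition table.

\begin{proof}[Proof of Corollary \ref{Exact}]
Let a profile $u$ be prescribed; we may assume $\|u\|_\infty\le n\Delta$. As in \cite{ERW}, the ellipsoid method finds a vertex of $Q_u$ in polynomial time, or shows that $Q_u$ is empty and hence $u\notin U$. Let $\xi$ be the type of the vertex. Tabulate $\rho$, and use (P1), (P2) and \eqref{round} to find $x\in X$ with $x\le\lceil\xi\rceil$. Lemmas \ref{Near}, \ref{Local} and \ref{Type} then find a base of profile $u$ if there is one. The total time is $2^k(2d\Delta)^{O(d^2)}n^{O(1)}$. The stated bound follows from $k\le\kappa$, $d\le\log\kappa$ and $2d\Delta\le\kappa$.

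For labels in $\Gamma$, let the classes be the $k\le|\Gamma|$ sets of equally labeled elements, and let $z_i$ be the label of class $i$. Apply Lemma \ref{Evaluate} in the group ring of $\Gamma$ over the integers modulo $(n+1)^k+1$. The modulus exceeds $|X|$. So when $\rho^b$ has the same rank as $\rho$, the support of $G_{\rho^b}(z)$ is the set of label sums of bases of type at most $b$. The binary search in step 3 of Lemma \ref{List} therefore finds a suitable type, if there is one, and Lemma \ref{Type} finds the base.

For the lower bounds, take one element for each of the $n=\kappa$ possible columns, or for each of the $n=|\Gamma|$ labels. Put $m:=\lfloor n/2\rfloor$. Prescribe a most frequent sum of $m$-subsets, and let $\cH$ be the family of $m$-subsets that attain it. Adjacent sets have different sums, so Lemma \ref{Hidden} applies, and $H$ is the only base of $M_H$ with the prescribed sum. The number of possible sums is at most $(n\Delta+1)^d$ in the first case and $n$ in the second. In both cases $|\cH|\ge2^{n-O(\log^2n)}$, which excludes every base smaller than $2$.
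\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} M. Ben-Or and P. Tiwari, A deterministic algorithm for sparse multivariate polynomial interpolation, Proc. STOC 1988.

\bibitem{BLM} Y. Berstein, J. Lee, H. Maruri-Aguilar, S. Onn, E. Riccomagno, R. Weismantel and H. Wynn, Nonlinear matroid optimization and experimental design, SIAM J. Discrete Math. 22 (2008); arXiv:0707.4618.

\bibitem{BFN} K. Bringmann, N. Fischer and V. Nakos, Deterministic and Las Vegas algorithms for sparse nonnegative convolution, Proc. SODA 2022; arXiv:2107.07625.

\bibitem{DHK} J. A. De Loera, D. C. Haws and M. K\"oppe, Ehrhart polynomials of matroid polytopes and polymatroids, Discrete Comput. Geom. 42 (2009); arXiv:0710.4346.

\bibitem{DF} H. Derksen and A. Fink, Valuative invariants for polymatroids, Adv. Math. 225 (2010).

\bibitem{DKS} I. Doron-Arad, A. Kulik and H. Shachnai, Lower bounds for matroid optimization problems with a linear constraint, Proc. ICALP 2024; arXiv:2307.07773.

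\bibitem{ERW} F. Eisenbrand, L. Rohwedder and K. W\k{e}grzycki, Sensitivity, proximity and FPT algorithms for exact matroid problems, Proc. FOCS 2024; arXiv:2404.03747.

\bibitem{FS} G. N. Frederickson and M. A. Srinivas, Algorithms and data structures for an expanded family of matroid intersection problems, SIAM J. Comput. 18 (1989).

\bibitem{GT} H. N. Gabow and R. E. Tarjan, Efficient algorithms for a family of matroid intersection problems, J. Algorithms 5 (1984).

\bibitem{GS} R. L. Graham and N. J. A. Sloane, Lower bounds for constant weight codes, IEEE Trans. Inform. Theory 26 (1980).

\bibitem{IP} \emph{Integer programming in deterministic singly exponential time}, arXiv:2612.22721 (2026).

\bibitem{KL} E. Kaltofen and Y. N. Lakshman, Improved sparse multivariate polynomial interpolation algorithms, Proc. ISSAC 1988.

\bibitem{LOX} S. Liu, T. Oki and C. Xu, Proximity theorem and FPT algorithm for minimum group-labeled matroid bases, arXiv:2610.32798 (2026).

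\bibitem{LX} S. Liu and C. Xu, On the congruency-constrained matroid base, Proc. IPCO 2024; arXiv:2311.11737.

\bibitem{Onn} S. Onn, Convex matroid optimization, SIAM J. Discrete Math. 17 (2003); arXiv:math/0207136.

\bibitem{PY} C. H. Papadimitriou and M. Yannakakis, The complexity of restricted spanning tree problems, J. ACM 29 (1982).

\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\end{thebibliography}

\end{document}
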